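\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title[Three-Dimensional Fivefold Translative Tiles]{A Short Proof of the Characterization of the Three-Dimensional Fivefold Translative Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Han, Sriamorn, Yang and Zong: {\it The fivefold translative tiles in $\E^3$ are the parallelohedra and the cylinders over those octagons and decagons which are fivefold translative tiles in $\E^2$.} It also exhibits a sixfold lattice tile which is neither a parallelohedron nor a cylinder. Six is the least possible multiplicity of such a tile.
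\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a convex body in $\E^n$, let $X$ be a discrete multiset, and let $k$ be a positive integer. The family $K+X$ is a {\it $k$-fold translative tiling} if each point lies in at least $k$ of its members and in the interiors of at most $k$ of them. In that case $K$ is a {\it $k$-fold translative tile}, and it is a {\it $k$-fold lattice tile} if $X$ is a lattice. The onefold lattice tiles are the {\it parallelohedra}.

The three-dimensional parallelohedra were listed by Fedorov \cite{fedo} in 1885. Venkov \cite{venk} in 1954 and McMullen \cite{mcmu} in 1980 showed that there are no other onefold translative tiles. The study of higher multiplicities goes back to Furtw\"angler \cite{furt}. General structure theorems are due to Bolle \cite{boll}, Kolountzakis \cite{kolo}, Gravin, Robins and Shiryaev \cite{grs}, and Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs}.

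In the plane, Yang and Zong \cite{yz1,yz2} found that tiles other than parallelograms and centrally symmetric hexagons first occur at multiplicity five, and they listed the octagons and decagons which occur there. In $\E^3$, Han, Sriamorn, Yang and Zong \cite{hsyz4} proved that {\it every tile of multiplicity at most four is a parallelohedron}. In 2023, building on these works, they obtained the following result by a case analysis of about fifty pages \cite{hsyz5}.

\begin{theorem}\label{main}
The fivefold translative tiles in $\E^3$ are exactly the parallelotopes, the hexagonal prisms, the rhombic dodecahedra, the elongated dodecahedra, the truncated octahedra, and the cylinders over those octagons and decagons which are fivefold translative tiles in $\E^2$.
\end{theorem}

Here the first five classes are understood as Fedorov's five types of parallelohedra. We deduce Theorem \ref{main} from the next statement.

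\begin{theorem}\label{two}
If a three-dimensional zonotope has two belts with at least eight facets each, then all its translative tilings have multiplicity at least six.
\end{theorem}

The idea is as follows. When $k\le5$, one such belt sorts the tiles into layers, each of which stays near a plane. If there are two such belts, the tiles covering a common facet show that the two planes are parallel. A convexity argument shows that they cannot be.

\begin{remark}
The only results on tilings that we quote are the three in Section 2. In particular, we use neither the planar classification nor any result of \cite{hsyz4,hsyz5}. The planar classification is needed only if one wants coordinates for the octagons and decagons in Theorem \ref{main}.
\end{remark}

\begin{remark}
Several ingredients come from earlier work and are proved again here. The angle count \eqref{angle}, Lemma \ref{cross}, and the method of finding tiles over a point by visiting neighbouring edges are due to Yang and Zong \cite{yz1,yz2}, and in $\E^3$ to \cite{hsyz4}. The tiles $A,B,A',B'$ of Section 5 appear in those papers, and the two cases of Lemma \ref{types} correspond to the two planar families of octagons. The periodicity in \eqref{delta} is the four-legged frame identity of \cite{grs,gkrs}. Lemma \ref{second}, and the idea of comparing two belts at a common facet, are from \cite{hsyz5}. The simplification comes from the layers of Section 6 and from Lemma \ref{adapt}. They make it unnecessary to identify the projections of the tile, or to separate proper from non-proper tilings as in \cite{hsyz5}.
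\end{remark}

\begin{remark}
A tenfold lattice tile which is neither a parallelohedron nor a cylinder is given in \cite{hsyz5}. Section 8 gives a sixfold one, so the bound in Theorem \ref{two} is sharp.
\end{remark}

\section{Basic known results}

\begin{definition}
A {\it zonotope} is a Minkowski sum of finitely many pairwise non-parallel segments. Their vectors, defined up to sign, are its {\it generators}. In $\E^3$, the {\it belt} of a generator $e$ is the set of facets parallel to $e$. It has two facets for each plane spanned by $e$ and another generator. We call a belt {\it long} if it has at least eight facets.
\end{definition}

\begin{lemma}[Fedorov \cite{fedo}]\label{fed}
Every parallelohedron in $\E^3$ is of one of five types: parallelotope, hexagonal prism, rhombic dodecahedron, elongated dodecahedron, truncated octahedron.
\end{lemma}

\begin{lemma}[Venkov \cite{venk} and McMullen \cite{mcmu}]\label{vm}
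A three-dimensional zonotope is a parallelohedron if and only if each of its belts has four or six facets.
\end{lemma}

\begin{lemma}[Gravin, Robins and Shiryaev \cite{grs}]\label{zon}
For every $k$, each $k$-fold translative tile in $\E^3$ is a zonotope.
\end{lemma}

\begin{remark}
In \cite{grs} it is taken as elementary that a tile $T$ is a polytope. Here is a reason. At almost every point of $\partial T$, all tiles having that point on their boundary are smooth. Their tangent half-spaces cover almost all directions equally often, so one of them is opposite to that of $T$. Hence the point lies in a tile separated from $T$ by a plane. Only finitely many tiles meet $T$, so finitely many supporting planes cover $\partial T$.
\end{remark}

\section{Definitions and lemmas}

Let $P$ be a three-dimensional zonotope centered at the origin $o$, and let $e$ be a generator whose belt has $2m\ge8$ facets. We regard $e$ as vertical, and a bar denotes projection along $e$ onto a fixed plane. Write $P=Q+[-e/2,e/2]$, where $Q$ is the zonotope with the remaining generators.

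Let $v_1,\dots,v_{2m}$ be the vertices of $Q$ above the vertices of the $2m$-gon $\bar P$, in cyclic order and with indices modulo $2m$. Put $a_i=v_{i+1}-v_i$. The face of $Q$ above the side $[\bar v_i,\bar v_{i+1}]$ is $v_i+S_i$. Here $S_i$ is the sum of the segments $[o,s]$ over the generators $s$ of that face, oriented so that $\bar s$ is a positive multiple of $\bar a_i$. Thus $o,a_i\in S_i$, and
\begin{equation}\label{sum}
v_{i+m}=-v_i,\qquad S_{i+m}=-S_i=S_i-a_i,\qquad Q=v_j+S_j+S_{j+1}+\dots+S_{j+m-1}
\end{equation}
for all $i$ and $j$. To avoid exceptional points we remove the top from every vertical chord. So let
$$J=[-e/2,e/2),\qquad E_i=v_i+J,\qquad F_i=E_i+S_i=E_{i+1}-S_i.$$
The $E_i$ are the vertical edges of $P$ and the $F_i$ are the facets of the belt, with their tops removed.

We may shift the numbering cyclically. We may also {\it reverse} it by $v_i\mapsto v_{3-i}$, which keeps $F_1$ and replaces $a_2,a_3,\dots$ by $a_m,a_{m-1},\dots$.

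Now let $P+X$ be a $k$-fold translative tiling. Its members, counted with multiplicity, are called {\it tiles}.

\begin{definition}
A tile $T=P+x$ {\it holds} a point $p$ if $p\in x+Q+J$. It has $p$ {\it on $E_i$} if $p\in x+E_i$, and {\it on $F_i$} if $p\in x+F_i$. It has $p$ {\it inside $F_i$} if it has $p$ on $F_i$ but not on $E_i$ or $E_{i+1}$. It is {\it inner at $p$} if it holds $p$ and $\bar p$ is an interior point of $\bar T$.

Let $n_i(p)$, $\ell_i(p)$ and $\varphi(p)$ count the tiles which have $p$ on $E_i$, have $p$ inside $F_i$, and are inner at $p$, respectively. Put $\ell=\ell_1+\dots+\ell_{2m}$.
\end{definition}

\begin{lemma}\label{local}
At every point $p$ and for every $i$,
\begin{equation}\label{ray}
n_i+\ell_i=n_{i+m+1}+\ell_{i+m}.
\end{equation}
The number $\kappa=n_i+n_{i+m}$ is independent of $i$, and
\begin{equation}\label{angle}
k=\varphi+\tfrac12\big((m-1)\kappa+\ell\big).
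\end{equation}
The function $\delta_i=n_i+n_{i+1}-\kappa$ satisfies
\begin{equation}\label{delta}
\delta_i=n_i-n_{i+m+1}=n_{i+1}-n_{i+m}=\ell_{i+m}-\ell_i=-\delta_{i+m},\qquad \delta_i(p+a_i)=\delta_i(p).
\end{equation}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the tiles containing $p+\varepsilon e$ are those holding $p$, and this point lies on no non-vertical facet. Near it, each of these tiles agrees with the vertical cylinder over its projection. Hence their projections cover almost every point near $\bar p$ exactly $k$ times.

Consider the ray from $\bar p$ in the direction $\bar a_i$. The two sides of \eqref{ray} count the projections which border this ray on its left and on its right, so they are equal. Adding \eqref{ray} for $i$ and for $i+m$ gives $n_i+n_{i+m}=n_{i+1}+n_{i+m+1}$. Opposite angles of $\bar P$ are equal, and $m$ consecutive angles have sum $(m-1)\pi$. Summing the angles at $\bar p$ therefore gives \eqref{angle}.

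The first part of \eqref{delta} follows from \eqref{ray} and the definition of $\kappa$. Finally, $E_{i+1}=E_i+a_i$ and $E_{i+m}=E_{i+m+1}+a_i$, so $(n_{i+1}-n_{i+m})(p+a_i)=(n_i-n_{i+m+1})(p)$.
\end{proof}

\begin{definition}
A {\it node} is a point with $\kappa\ge1$. It is {\it balanced} if all $\delta_i$ vanish there, and {\it unbalanced} otherwise.
\end{definition}

Since $n_i+n_{i+1}+\ell_i=\kappa+\ell_{i+m}$, we have the following fact.
\begin{equation}\label{every}
\text{For every node $p$ and every $i$, some tile has $p$ on $F_i$.}
\end{equation}

\begin{lemma}\label{cross}
Suppose that a tile $T$ has $q$ on $E_j$ and $j<i<j+m-1$, or has $q$ inside $F_j$ and $j<i<j+m$. Then the chord of $\bar T$ from $\bar q$ in the direction $\bar a_i$ is longer than $\bar a_i$, and $T$ is inner at every point of $q+S_i$ other than $q$. In particular, this holds if $T$ has $q$ on $F_j$ and $j+2\le i\le j+m-2$.
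\end{lemma}

\begin{proof}
By \eqref{sum}, $F_j+S_i\subset Q+J$, so $T$ holds every point of $q+S_i$. The conditions on $i$ say that $\bar a_i$ points from $\bar q$ into the interior of $\bar T$. Now $\bar T$ is the sum of $[o,\bar a_i]$ and a two-dimensional polygon. Hence every chord in this direction through its interior is longer than $\bar a_i$. The points of $q+S_i$ other than $q$ project to $\bar q+t\bar a_i$ with $0<t\le1$, and these are interior points.
\end{proof}

\section{Some properties of zonotopes}

No tiling is involved in this section.

\begin{lemma}\label{second}
If the belt of $e$ is long and $Q$ is three-dimensional, then the belt of some other generator is long.
\end{lemma}

\begin{proof}
Choose generators $s_1,\dots,s_4$ of $Q$ lying in four different planes through $e$. If they are coplanar, take a generator $f$ of $Q$ outside their plane. It spans four different planes with them. If they are not coplanar, at most one triple of them is coplanar, so one of them, say $s_1$, is in no coplanar triple. Then $s_1$ spans four different planes with $e,s_2,s_3,s_4$.
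\end{proof}

\begin{definition}
A linear functional $\psi$ is {\it adapted to $e$} if $\psi(e)\ne0$ and any three consecutive terms of the cyclic sequence $\psi(v_1),\dots,\psi(v_{2m})$ include both its maximum and its minimum.
\end{definition}

Nonzero multiples of an adapted functional are adapted.

\begin{lemma}\label{adapt}
No functional is adapted to two non-parallel generators with long belts.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is adapted to $e$ and $f$, oriented so that $\psi(e),\psi(f)>0$. Let $\mu_e$ and $\mu_f$ be the minima of $\psi$ on the edges of $P$ parallel to $e$ and to $f$, respectively.

The functionals $u$ with $u(e)=0$ and $u(f)>0$ form an open half-plane. So there are $m$ consecutive edges parallel to $e$, on each of which some such $u$ attains its maximum over $P$. Since $\psi$ is adapted to $e$, we can choose $u$ and a maximum point $z$ of $u$ with $\psi(z)=\mu_e$.

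Put $u'=u-t\psi$, where $t=u(f)/\psi(f)>0$. Then $u'(f)=0$, so $u'$ attains its maximum over $P$ along a whole edge parallel to $f$. Every point $y$ of this edge satisfies
$$t\big(\psi(z)-\psi(y)\big)=\big(u(z)-u(y)\big)+\big(u'(y)-u'(z)\big)\ge0.$$
Thus $\psi\le\mu_e$ on the whole edge, and $\mu_f\le\mu_e-\psi(f)<\mu_e$. Exchanging $e$ and $f$ gives $\mu_e<\mu_f$, a contradiction.
\end{proof}

\section{Unbalanced nodes}

In Sections 5 and 6 we assume that $k\le5$. In this section $p$ is an unbalanced node, and the numbering is such that $\delta_1(p)>0$. We first locate some tiles which are inner at $p$.

By \eqref{delta}, we have $n_1,n_2\ge1$ at $p$ and at $p\pm a_1$. So \eqref{ray}, with $i=2$ and $i=m$, provides
\begin{itemize}
\item a tile $A$ having $p-a_1$ on $E_{m+3}$ or inside $F_{m+2}$;
\item a tile $B$ having $p+a_1$ on $E_m$ or inside $F_m$.
\end{itemize}
Also $\ell_{m+1}(p)\ge1$, so some tile $L$ has $p$ inside $F_{m+1}=E_{m+2}+S_1$. Choose any point $q$ on the edge $E_{m+2}$ of $L$ with $p\in q+S_1$. Then $q+a_1$ is on the edge $E_{m+1}$ of $L$, and $p\in q+a_1+S_{m+1}$. By \eqref{every} there are
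\begin{itemize}
\item a tile $A'$ having $q$ on $F_{2m-1}$;
\item a tile $B'$ having $q+a_1$ on $F_3$.
\end{itemize}
By Lemma \ref{cross}, all four tiles $A,B,A',B'$ are inner at $p$. Their projections cut chords of length greater than $1$ from the line $\{\bar p+t\bar a_1\}$, measured in the parameter $t$. Write $\bar q=\bar p-\theta\bar a_1$, where $0<\theta<1$. The chords of $A$ and $A'$ begin at $-1$ and $-\theta$, and those of $B$ and $B'$ end at $1$ and $1-\theta$. Hence
\begin{equation}\label{distinct}
A\ne A',\qquad B\ne B',\qquad A'\ne B'.
\end{equation}

When $m=4$, let $\lambda$ be a linear functional which vanishes on $e$ and $a_1$ and makes the numbers $h_i=\lambda(a_i)$, $i=2,3,4$, positive. The {\it depth} of a tile $P+x$ at $p$ is $\lambda(p-x-v_1)$. We shall use that $\lambda(v_i-v_1)$ equals $h_2$, $h_2+h_3$, $h_3+h_4$, $h_4$ for $i=3,4,7,8$, respectively.

\begin{lemma}\label{pattern}
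We have $m=4$, $k=5$ and $\varphi(p)=3$. At $p$, $n_1=n_2=n_4=n_7=\ell_5=1$, and all other $n_i$ and $\ell_i$ are zero.
\end{lemma}

\begin{proof}
We first show that $\varphi(p)\ge3$. If $m\ge5$, take a tile having $p-a_1$ on $F_{2m-1}$. It is inner at $p$. It differs from $A$ because $m+3<2m-1$, and from $A'$ because its chord begins at $-1$.

Let $m=4$. In proving the inequality we may assume that $n_4(p)+n_7(p)\ge1$. Indeed, otherwise $n_8=n_3=\kappa$ and $\delta_2=n_2>0$, and we shift the numbering by one. Now $p-a_3$ is a node, since $E_4-a_3=E_3$ and $E_7-a_3=E_8$. So there is
\begin{itemize}
\item a tile $C$ having $p-a_3$ on $F_1$.
\end{itemize}
It is inner at $p$ and has depth $h_3$, whereas $A$ and $B$ have depths at least $h_3+h_4$ and $h_2+h_3$. If $A\ne B$, then $A,B,C$ are distinct. If $A=B$, then $A,A',B'$ are distinct by \eqref{distinct}.

Thus $\varphi(p)\ge3$ in all cases. Since $\kappa,\ell\ge1$, formula \eqref{angle} forces $m=4$, $\kappa=\ell=1$, $\varphi=3$ and $k=5$. In the original numbering we then have $\ell_5=1$ and $\delta_2=\delta_3=\delta_4=0$, which determines all the $n_i$.
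\end{proof}

In particular $n_4(p)=1$, so $C$ exists without renumbering. Reversing the numbering if necessary, we assume that $h_2\ge h_4$.

\begin{lemma}\label{types}
The tiles $A,B,A',B'$ have $p-a_1$, $p+a_1$, $q$, $q+a_1$ on $E_7$, $E_4$, $E_8$, $E_3$, respectively. They include all tiles inner at $p$, and one of the following holds:
\begin{enumerate}
\item[(I)] $A=B$ and $h_2=h_3=h_4$;
\item[(II)] $A=B'$, $C=A'$ and $h_2=2h_3=2h_4$.
\end{enumerate}
Moreover, $\delta_2$, $\delta_3$ and $\delta_4$ vanish everywhere in $\E^3$.
\end{lemma}

\begin{proof}
Lemma \ref{pattern} at $p\pm a_1$ gives the positions in $A$ and $B$. No tile has $q$ on $E_1$, for it would have $p$ inside $F_1$. Hence $\delta_5(q)=n_6(q)-n_1(q)>0$. Lemma \ref{pattern}, with indices shifted by four, applies at $q$ and $q+a_1$ and gives the positions in $A'$ and $B'$. The depths are therefore as follows.
$$\begin{array}{ccccc}
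A&B&A'&B'&C\\ \hline
h_3+h_4&h_2+h_3&h_4&h_2&h_3
\end{array}$$
As $\varphi(p)=3$, two of $A,B,A',B'$ coincide. We have $A'\ne B$ because $h_2\ge h_4$. By \eqref{distinct}, exactly one of $A=B$ and $A=B'$ holds. So these tiles exhaust the three inner tiles, and $C$ is $A'$ or $B'$. Comparing depths gives (I) or (II).

For the last assertion put $d_{ij}=|\det(\bar a_i,\bar a_j)|$. In both cases $h_3\le h_2,h_4$. This conclusion applies to any unbalanced node, so
\begin{equation}\label{widths}
d_{j,j+2}\le\min(d_{j,j-1},\,d_{j,j+1})\quad\text{whenever $\delta_j$ is not identically zero.}
\end{equation}
Scale $\lambda$ so that $h_3=1$, and choose coordinates with
$$\bar a_1=(1,0),\quad \bar a_2=(\alpha,h_2),\quad \bar a_3=(0,1),\quad \bar a_4=(-\beta,h_4).$$
Then $\alpha,\beta>0$ and $h_2,h_4\ge1$. The chord of $A$ joins the vertex $\bar v_7$ to $\bar v_4$ or $\bar v_3$, so its length is $1+\alpha+\beta$. It begins at $-1$ and ends at $1$ or $1-\theta$, so $\alpha<1$. Consequently $d_{35}=1>\alpha=d_{32}$. Also $d_{46}=d_{24}=\alpha h_4+\beta h_2$ exceeds both $d_{23}=\alpha$ and $d_{43}=\beta$. Thus the inequality in \eqref{widths} fails for $j=2,3,4$.
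\end{proof}

\section{Layers of fivefold translative tilings}

\begin{definition}
A family $\cL$ of tiles is an {\it $e$-layer} if every edge $E_i$ of every member of $\cL$ contains a point such that all tiles holding this point belong to $\cL$.
\end{definition}

\begin{theorem}\label{layers}
If $k\le5$ and $m\ge4$, then $k=5$ and $m\le5$. Moreover, there is a functional $\psi$ adapted to $e$ such that every tile belongs to an $e$-layer on whose centers $\psi$ is bounded.
\end{theorem}

Let $Y(y)$ be the number of $x\in X$ with $y\in x+J$. Then $n_i(p)=Y(p-v_i)$. By \eqref{delta}, if $\delta_i$ vanishes identically, then $Y$ has the period
$$g_i=v_{i+m+1}-v_i=a_{i+1}+\dots+a_{i+m-1}.$$
In each case below we specify a group $\Gamma$ of periods of $Y$ and prove that $Y\le1$. We then put $Z=\{y:Y(y)=1\}$, and for $y\in Z$ we write $T(y)$ for the tile $P+x$ with $y\in x+J$. Every tile is of this form, and $T(y)$ has $y+v_i$ on $E_i$. For $\gamma,\gamma'\in\Gamma$,
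\begin{equation}\label{exact}
\text{if $T(y+\gamma)=T(y+\gamma')$ for all $y\in Z$, then $\gamma=\gamma'$.}
\end{equation}
Indeed, otherwise one translate of $J$ would contain an infinite arithmetic progression.

We shall show that $\Gamma$ spans a plane which does not contain $e$, and take for $\psi$ a functional with this kernel. Then $\psi$ is bounded on the centers of each family $T(y+\Gamma)=\{T(y+\gamma):\gamma\in\Gamma\}$. Our layers will consist of one or two such families.

\subsection{Proof of Theorem \ref{layers} for $m\ge5$}

By Lemma \ref{pattern}, all $\delta_i$ vanish identically. Let $\Gamma$ be generated by the periods $g_i-g_{i+1}=a_i+a_{i+1}$. Then $v_{i+2}\equiv v_i$ modulo $\Gamma$, and $\bar\Gamma$ spans the plane of projection.

Let $Y(y)\ge1$ and $p=y+v_1$. For even $i$ put $w_i=v_i+a_{i+2}$. Since $a_{i+2}\equiv a_i$, we have $w_i\equiv v_{i+1}\equiv v_1$ modulo $\Gamma$. Hence $Y(p-w_i)\ge1$, which means that some tile has $p-a_{i+2}$ on $E_i$. This tile is inner at $p$ by Lemma \ref{cross}, and its projection is $\bar P+\bar p-\bar w_i$.

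If $m$ is even, then $\kappa(p)=n_1+n_{m+1}=2n_1\ge2$, and \eqref{angle} gives $k\ge m\ge6$. So $m$ is odd.

We claim that the differences of the $w_i$ span the same linear space as $\Gamma$. Suppose that a linear functional is constant on the $w_i$, and let $c_i$ be its value at $a_i+a_{i+1}$. Since
$$w_{i+2}-w_i=(a_i+a_{i+1})-(a_{i+2}+a_{i+3})+(a_{i+3}+a_{i+4}),$$
we have $c_i-c_{i+2}+c_{i+3}=0$ for even $i$. As $c_{i+m}=-c_i$ and $m$ is odd, this holds for all $i$. The polynomial $\zeta^3-\zeta^2+1$ has no root of modulus one: such a root would satisfy $|\zeta-1|=1$, hence $\zeta^3=-1$ and $\zeta^2=0$. So the periodic sequence $(c_i)$ is zero, which proves the claim.

It follows that the points $\bar w_i$ are not collinear, so $\varphi(p)\ge3$. By \eqref{angle},
$$k=m=5,\qquad \kappa(p)=1,\qquad \ell(p)=0,\qquad \varphi(p)=3.$$
In particular $Y\le1$, and there are exactly three different points $\bar w_i$. If $\bar w_i=\bar w_j$, then $T(p-w_i)=T(p-w_j)$ for every $p\in Z+v_1$, since otherwise $\varphi(p)\ge4$. So $w_i=w_j$ by \eqref{exact}. Thus there are only three different points $w_i$, and by the claim $\Gamma$ spans a plane. This plane does not contain $e$. The functional $\psi$ is adapted because $\psi(v_{i+2})=\psi(v_i)$.

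The tiles holding $y+v_1$ are the $T(p-v_i)$ with $i$ odd and the $T(p-w_i)$ with $i$ even. They all belong to $T(y+\Gamma)$. Shifting the numbering gives the same for each $y+v_i$. Hence $T(y+\Gamma)$ is an $e$-layer for every $y\in Z$. \qed

\subsection{Proof of Theorem \ref{layers} for $m=4$}

By Lemma \ref{types}, we can choose the numbering so that $\delta_2,\delta_3,\delta_4$ vanish identically and $h_2\ge h_4$. Put $b=a_2+a_3$ and $c=a_3+a_4$. The periods $g_2=c-a_1$, $g_3=c-b-a_1$ and $g_4=-a_1-b$ generate the group $\Gamma=\langle a_1,b,c\rangle$. Modulo $\Gamma$,
\begin{equation}\label{classes}
v_1\equiv v_2\equiv v_4\equiv v_7,\qquad v_5\equiv v_6\equiv v_8\equiv v_3.
\end{equation}
Shifting the indices by four preserves all these arrangements and changes the signs of $a_1,b,c$. We refer to this as {\it symmetry}.

\medskip\noindent
{\bf Step 1. Balanced nodes.} Let $p$ be a balanced node. Then $n_i+n_{i+1}=\kappa=n_i+n_{i+4}$ for all $i$, so every $n_i$ equals $\kappa/2$. Thus $\kappa\ge2$ and $\varphi\le2$. As $a_1$ is a period, there are tiles $A,A'$ having $p-a_1$ on $E_7,E_8$, and tiles $B,B'$ having $p+a_1$ on $E_4,E_3$. They are inner at $p$. The depths of $A,A'$ are $h_3+h_4>h_4$, and those of $B,B'$ are $h_2+h_3>h_2$. Hence
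$$\varphi=\kappa=2,\qquad \ell=0,\qquad k=5,\qquad A=B,\qquad A'=B',\qquad h_2=h_4.$$
Together with Lemma \ref{pattern}, this shows that $k=5$ and $Y\le1$. Lemma \ref{pattern} also shows that a node $p\in Z+v_1$ either is balanced or has $\delta_1(p)>0$.

\medskip\noindent
{\bf Step 2. The tiles at a node.} Call $(y,z)\in Z\times Z$ a {\it pair} if $y+v_1\in z+v_6+S_1$. By \eqref{sum}, this is equivalent to $z+v_5\in y+v_2+S_5$, so symmetry exchanges the roles of $y$ and $z$. By \eqref{every}, each point of $Z$ is the first member of some pair and the second member of some pair. Translates of pairs by $\Gamma$ are pairs.

Let $(y,z)$ be a pair and $p=y+v_1$. Then $T(z)$ has $p$ on $F_5$. Whether or not $p$ is balanced,
\begin{equation}\label{AB}
A=T(y-a_1-c),\qquad B=T(y-b).
\end{equation}
If $p$ is unbalanced, then $T(z)=L$. Taking $q=z+v_6$ in Section 5, we get
\begin{equation}\label{ABprime}
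A'=T(z+b),\qquad B'=T(z+c).
\end{equation}
If $p$ is balanced, then $\ell(p)=0$, so $p$ is $z+v_5$ or $z+v_6$, and $A'\in T(z+\Gamma)$. In both cases the tiles having $p$ on an edge are accounted for by \eqref{classes}. Using symmetry for $z+v_5$, we conclude:
\begin{equation}\label{closed}
\text{all tiles holding $y+v_1$ or $z+v_5$ lie in }\ \cL(y,z)=T(y+\Gamma)\cup T(z+\Gamma).
\end{equation}

\medskip\noindent
{\bf Step 3. The group $\Gamma$ spans a plane.} If $h_2=h_4$, then $A=B$ at every node in $Z+v_1$. By \eqref{AB} and \eqref{exact}, $a_1=b-c$.

If $h_2>h_4$, then no node is balanced, and (II) holds at every node in $Z+v_1$. Put $\omega=-a_1-2c$. Applying $A=B'$ to all the pairs $(y+\gamma,z+\gamma)$ gives
$$T(z+\gamma)=T(y+\omega+\gamma)\qquad\text{for all }\gamma\in\Gamma.$$
So $A'=T(y+\omega+b)$, and the unique tile having $y+v_1$ on $F_5$ is $T(y+\omega)$. By symmetry, the unique tile having $y'+v_5$ on $F_1$ is $T(y'-\omega)$, for every $y'\in Z$. Now $p-a_3=y'+v_5$ with $y'=y-a_1-b-c$, so $C=T(y-b+c)$. From $C=A'$ and \eqref{exact} we get $-b+c=\omega+b$, that is, $a_1=2b-3c$.

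In both cases $\Gamma$ is generated by $b$ and $c$, whose projections are linearly independent. So $\Gamma$ spans a plane not containing $e$. The functional $\psi$ is adapted, because any three consecutive vertices meet both classes in \eqref{classes}.

\medskip\noindent
{\bf Step 4. The family $\cL(y,z)$ is an $e$-layer for every pair $(y,z)$.} By \eqref{classes} and translation by $\Gamma$, it suffices to check that the tiles holding $y+v_1$, $z+v_5$, $y+v_5$ or $z+v_1$ lie in $\cL(y,z)$. The first two points are covered by \eqref{closed}, and the last two are symmetric to each other.

Choose a pair $(y',y)$. By \eqref{closed}, the tiles holding $y+v_5$ lie in $T(y+\Gamma)\cup T(y'+\Gamma)$. For $\gamma\in\Gamma$, the tile $T(y'+\gamma)$ has $y+\gamma+v_5$ on $F_1$. By Lemma \ref{cross}, it holds the point
$$y+\gamma+v_5+a_3=(y+\gamma+a_1+b+c)+v_1.$$
So it lies in $\cL(y,z)$, by \eqref{closed} for a translate of $(y,z)$. This completes the proof. \qed

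\section{Proofs of Theorems \ref{main} and \ref{two}}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose that $k\le5$ and that the generators $e$ and $f$ have different long belts. Theorem \ref{layers} gives adapted functionals $\psi_e$ and $\psi_f$. It also gives an $e$-layer $\cL_e$ and an $f$-layer $\cL_f$ containing a common tile, with $\psi_e$ and $\psi_f$ bounded on their respective centers. We use the notation of Section 3 for $e$, numbered so that $F_1$ is parallel to $f$.

Let $T=P+x$ belong to $\cL_e\cap\cL_f$. Choose $p\in x+E_2$ such that all tiles holding $p$ are in $\cL_e$. By \eqref{every}, some tile $T'=P+x'$ has $p$ on $F_3$. Then $T'\in\cL_e$, and
$$\bar x'-\bar x=-(\bar a_2+t\bar a_3)\qquad\text{for some }t\in[0,1].$$
We claim that $T'\in\cL_f$. The closure of $x'+F_3$ contains a vertical segment through $p$ as long as $e$. Hence it contains an endpoint $p^*$ of the edge $x+E_2$. By \eqref{sum} with $j=3$, the tile $T'$ contains $p^*+S_{m+1}=p^*-S_1$. The facet $x+F_1=x+E_2-S_1$ of $T$ has two edges parallel to $f$. Since $f$ is a generator of $S_1$, one of them lies in $p^*-S_1$, whichever endpoint $p^*$ is. Thus $T'$ contains a whole edge of $T$ parallel to $f$. With $f$ regarded as vertical, $T'$ holds every point of the corresponding half-open edge, and so $T'\in\cL_f$.

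We may shift the numbering by $m$, or reverse it, or both. So from every tile of $\cL_e\cap\cL_f$ we can step to another one, with projected displacement in any prescribed one of the four segments $\pm I_1,\pm I_2$, where
$$I_1=\{\bar a_2+t\bar a_3:0\le t\le1\},\qquad I_2=\{\bar a_m+t\bar a_{m-1}:0\le t\le1\}.$$
Since $m\ge4$, no line through the origin meets both $I_1$ and $I_2$.

The functional $\chi=\psi_e(e)\psi_f-\psi_f(e)\psi_e$ vanishes on $e$ and is bounded on the centers of $\cL_e\cap\cL_f$. If $\chi\ne0$, then it has a positive minimum on one of the four segments, and repeated steps make it unbounded. Hence $\chi=0$, and $\psi_f$ is a multiple of $\psi_e$. This contradicts Lemma \ref{adapt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a fivefold translative tile. By Lemma \ref{zon}, it is a zonotope. If it has no long belt, then it is of one of Fedorov's five types, by Lemmas \ref{vm} and \ref{fed}.

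Otherwise, let $e$ have a long belt. By Theorem \ref{two} and Lemma \ref{second}, $Q$ is two-dimensional. So $P$ is a cylinder over the $2m$-gon $Q$, and $m$ is $4$ or $5$ by Theorem \ref{layers}. Take a plane parallel to $Q$ which contains no base of a tile. It cuts the tiling in a fivefold tiling by translates of $Q$.

Conversely, five copies of a lattice tiling by a parallelohedron form a fivefold tiling. A cylinder over a planar fivefold tile forms one by stacking slabs over the planar tiling.
\end{proof}

\begin{remark}
Theorem \ref{layers} excludes long belts when $k\le4$. So the proof also recovers the result of \cite{hsyz4} stated in the introduction.
\end{remark}

\section{A non-trivial sixfold lattice tile}

Following \cite{hsyz5}, call a multiple tile in $\E^3$ {\it non-trivial} if it is neither a parallelohedron nor a cylinder. By Lemmas \ref{vm}, \ref{zon} and \ref{second} and Theorem \ref{two}, its multiplicity is at least six. This value is attained.

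\begin{example}
Let $P$ be the sum of the segments from $o$ to
$$(1,2,0),\quad(0,1,0),\quad(-1,1,0),\quad(0,0,1),\quad(5,0,1).$$
No four generators are coplanar, and the belt of $(0,0,1)$ has eight facets. So $P$ is neither a cylinder nor a parallelohedron. Let $\Gamma$ be the planar lattice generated by $(1,3)$ and $(-1,2)$. We show that $P+(\Gamma\times\mathbb{Z})$ is a sixfold tiling.

Let $H$ be the hexagon with generators $(1,2),(0,1),(-1,1)$, and put $u=(5,0)$. Then $H+\Gamma$ is the usual tiling of the plane by $H$. For $0<t<1$, the sections of $P$ at heights $t$ and $1+t$ are $H+[o,tu]$ and $H+[tu,u]$. Together they can be dissected, without moving any piece in the plane, into $H$, $H+tu$, and three parallelograms with base $u$ and heights $2,1,1$.

The lattice $\Gamma$ consists of one translate of $\mathbb{Z}u$ at each integer value of the second coordinate. So the $\Gamma$-translates of a parallelogram with base $u$ and integer height $h$ cover the plane $h$ times. The total multiplicity is $1+1+2+1+1=6$.
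\end{example}

\end{document}
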